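# Sequential scheduling is exponentially inefficient, already on two machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs choose among unrelated machines one after another, each minimizing the final load of its own machine. The sequential price of anarchy of this game was known to lie between $2^{\Omega(\sqrt n)}$ and $2^n$ for $n$ jobs, and was believed to be $\Theta(n)$ on two machines. We prove that it is $2^{\Theta(n)}$ for every number $m\ge2$ of machines. The lower bound holds on an open set of instances with a unique subgame-perfect equilibrium, in which every job pays an exponential multiple of the optimal makespan. In particular, the published linear upper bound for two machines is false.

## 1. Introduction

There are $n$ jobs and $m$ machines, and job $j$ takes time $p_{ij}\ge0$ on machine $i$. The jobs choose machines in a fixed order, with full information. Each job pays the final load of the machine it chose. Let OPT be the smallest possible makespan. The *sequential price of anarchy* $\mathrm{SPoA}(n,m)$ is the supremum of makespan/OPT over all instances and all pure subgame-perfect equilibria (SPE).

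### Previous results

Paes Leme, Syrgkanis and Tardos [5] introduced this measure. Nash equilibria of the simultaneous game can be arbitrarily bad, but they proved $\mathrm{SPoA}(n,m)=O(m2^n)$, with an $\Omega(n)$ lower bound. Bilò, Flammini, Monaco and Moscardelli [1] obtained the best previous general bounds:
$$2^{\Omega(\sqrt n)}\le \sup_m \mathrm{SPoA}(n,m)\le 2^n .$$
Both lower bounds use a growing number of machines.

For two machines, Hassin and Yovel [4] proved a lower bound of 3 and conjectured that it is tight. Chen, Giessler, Mamageishvili, Mihalák and Penna [2] disproved this with an $\Omega(n)$ lower bound, the best previously known for any fixed $m$. Their construction uses adversarial tie-breaking, and they conjectured that a linear lower bound also holds without ties [2, Conjecture 2]. They also stated the matching upper bound $\mathrm{SPoA}(n,2)\le 2(n-1)$ [2, Theorem 4].

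### New results

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $m\ge2$, some instance with $n$ jobs, $m$ machines and positive processing times has the following properties.*

1. *No job is ever indifferent between two machines, so the SPE is unique.*
2. *In this SPE every job pays at least $2^{cn}\cdot\mathrm{OPT}$.*

*Both properties persist under all sufficiently small perturbations of the processing times.*

With the upper bound of [1], this gives
$$\mathrm{SPoA}(n,m)=2^{\Theta(n)}\qquad\text{uniformly in } m\ge 2 .$$
It also proves Conjecture 2 of [2], with an exponential bound in place of the conjectured linear one.

Our constant $c$ is very small. If ties are allowed, a short independent argument gives a better one.

**Theorem 2.** *For every $k\ge0$ there is a two-machine instance with $38k+10$ jobs and $\mathrm{OPT}=1$ that has an SPE of makespan at least $2^{k+1}$.*

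Both theorems contradict [2, Theorem 4]. For example, Theorem 2 gives ratio 1024 with 352 jobs. We identify the false step at the end of Section 3.

Chen and Xu [3] used that upper bound to derive an $O(k^2)$ bound on two machines for jobs that look $k$ moves ahead. This bound fails too, since with $k+1$ jobs such play is subgame perfect. Their general upper bound $O(mk2^k)$ and our theorems show that the correct order is $2^{\Theta(k)}$ for each fixed $m\ge2$.

As in the lower bound of [2], almost all our jobs take zero time on one machine, and threats from later jobs drive them to the other. The new ingredient is a way to keep the two loads far apart in equilibrium, even though many remaining jobs would fit into the gap. A threat of a given size then creates a proportional gap, and the gap creates a larger threat. Each multiplication of the threat costs only a constant number of jobs.

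## 2. Conventions

Until Section 6 there are two machines. A job is a pair of processing times, and a game is a list of jobs in order of play. A *state* is a pair $(\ell_1,\ell_2)$ of current loads. An *outcome* from a state is the pair of final loads in some SPE.

Outcomes are found by backward induction: choose an outcome for each of the first job's two options, independently, and let the job take a cheapest option.

Adding a constant to both loads only translates the outcomes. We therefore allow negative loads. Strategically, only the *offset* $\ell_1-\ell_2$ matters.

For $p>0$, call $(p,0)$ a *1-job* and $(0,p)$ a *2-job*, of *size* $p$. Both kinds are *one-sided*. A one-sided job *moves* if it chooses the machine where its time is positive, and *stays* otherwise. A 1-job that stays leaves the state unchanged and pays the final load of machine 2, and symmetrically for a 2-job.

## 3. Proof of Theorem 2

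Let $B_j$ be the list
$$(2^{j-1},0),\ (0,2^{j-1}),\ \dots,\ (2,0),\ (0,2),\ (1,0),\ (0,1),\ (1,1),$$
so that $B_0$ is the single job $(1,1)$.

**Lemma 3.**

(a) *For every integer $d\ge1$, $B_j$ has the outcome $(\min(d,2^j),d)$ from $(0,d)$.*

(b) *If $u=2^i$ with $0\le i\le j$, then $B_j$ has the outcome $(u,2u)$ from $(0,2u)$.*

*The same holds with the machines exchanged.*

*Proof.* In all these outcomes the 2-jobs stay, since moving would cost them more than the final makespan.

(a) Use induction on $j$. For $j=0$ the job takes machine 1. Now consider the job $(2^j,0)$ of $B_{j+1}$. If $d>2^j$, it can move and pay $\min(d,2^{j+1})\le d$. If $d\le2^j$, it can stay and pay $d$, since moving costs at least $2^j$.

(b) For $j=i$ this is (a). Each further 1-job can stay and pay $2u$. Indeed, if $(u,0)$ moves, (a) gives the outcome $(2u,2u)$. Larger jobs pay at least $2u$ by moving. ∎

Fix $k$ and put $B=B_{k+1}$. In the rest of this section, every game is a list of one-sided jobs of integer size followed by $B$. All states are integral, with both loads at least $-2^{k+1}$.

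A game *covers* a state if, for each machine, some outcome from that state gives that machine load at least 0. We use three facts.

**(F1)** *If both states that the first job can produce are covered by the rest of the game, then the current state is covered.* Fix a machine, and choose in each subgame an outcome in which its load is at least 0.

**(F2)** *Every state with some load at least 0 is covered.* For $B$ this follows from Lemma 3(a). Then apply (F1) repeatedly.

**(F3)** *From a state with maximum load 0, or from $(-1,-1)$, every outcome of $B$ with no positive load is an outcome of the whole game.* All jobs before $B$ stay and pay at most 0. By (F2), a job that moves can be made to pay at least 0.

For $u=1,2,\dots,2^k$ we construct a game that covers all states of $u\mathbb Z^2$ with both loads at least $-2u$.

**Doubling.** Suppose we have such a game for some $u\le 2^{k-1}$. Measure loads and sizes in units of $u$. We cover the twelve states $(-a,-b)$ with $1\le a,b\le4$ and $\max(a,b)\ge3$, in order of increasing $a+b$.

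The states treated so far, together with those from (F2), always form an upward-closed set of lattice points. So by (F1), prepending jobs of integer size keeps them covered.

By symmetry assume $a\ge3$. Prepend three jobs, one at a time.

1. **Prepend $(0,b)$.** From $(-2,-b)$, this job can move to $(-2,0)$. By Lemma 3(b) and (F3), the outcome can then be $(-1,0)$, where the job pays 0. Staying can be made to cost at least 0, because $(-2,-b)$ is covered. So $(-1,0)$ is an outcome from $(-2,-b)$.

2. **Prepend $(a-2,0)$.** From $(-a,-b)$, this job can move and pay $-1$, by step 1. The state $(-a+1,-b+1)$ is covered, so by translation staying can be made to cost at least $-1$. So $(-1,0)$ is an outcome from $(-a,-b)$.

3. **Prepend $(a,0)$.** From $(-a,-b)$, staying can be made to cost 0, by step 2. Moving leads to $(0,-b)$, which has the outcome $(0,0)$ by Lemma 3(a) and (F3). So $(0,0)$ is an outcome from $(-a,-b)$, and this state is covered.

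Thus 36 jobs take us from $u$ to $2u$.

**The case $u=1$.** The game $B$ covers $(-1,-1)$: all its one-sided jobs can stay, and its last job can take either machine. The remaining states are $(-2,-1)$, $(-1,-2)$ and $(-2,-2)$. Treat them as above, with $a=2$ by symmetry, and with two changes.

- In step 1, use the job $(0,b-1)$, omitted if $b=1$. It takes $(-1,-b)$ to $(-1,-1)$, which has the outcome $(-1,0)$ by (F3).
- In step 2, use the job $(1,0)$.

This takes $2+2+3=7$ jobs.

The final game has $(2k+3)+7+36k=38k+10$ jobs and covers $(-2^{k+1},-2^{k+1})$. By translation, it has an outcome of makespan at least $2^{k+1}$ from $(0,0)$. If all one-sided jobs stay, the makespan is 1. This proves Theorem 2. ∎

**The error in [2].** The proof of [2, Theorem 4] rests on the following claim: if machine 1 starts at least as loaded as machine 2, then every outcome satisfies $\ell_2\le \ell_1+\sum_j\min_i p_{ij}$. Step 1 with $b=2$ refutes it. In the original units, equal initial loads lead to $\ell_2=\ell_1+u$, while the sum is 1. The argument for the claim lets a set of later jobs change their choices and assumes that the other jobs then respond as in the original equilibrium. Subgame perfection does not imply this.

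## 4. An end game without ties

Sections 4–6 prove Theorem 1 and do not use Section 3. Fix an integer $K\ge1$.

We first build a replacement for $B$, called the *tail*. It leaves a large gap between the loads at certain special offsets. If any earlier job disturbs such an offset, the tail closes the gap and overshoots slightly. It detects the disturbance through tiny perturbations of the job sizes.

### 4.1 Weights and signals

A large integer $\theta$ and a small $\varepsilon>0$ will be fixed in Section 6. Every offset before the last two jobs will have the form
$$x=1+3z+\varepsilon\left(\sigma-\theta-\tfrac12\right),\qquad z,\sigma\in\mathbb Z, \tag{1}$$
where the last term has absolute value less than $1/10$. We call $\sigma$ the *signal* of the offset.

If $z\ge0$, machine 1 is *high*, machine 2 is *low*, and the *deficit* is $g=z$. If $z<0$, machine 2 is high, machine 1 is low, and the deficit is $g=-z-1$.

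For positive integers $w$ and $s$, the one-sided jobs of *weight* $w$ and *signal* $s$ are
$$(3w+\varepsilon s,\,0)\qquad\text{and}\qquad(0,\,3w-\varepsilon s).$$
All one-sided jobs from now on have this form. A move changes $z$ by $\pm w$ and, for both kinds of job, increases $\sigma$ by $s$.

A job *fits* if its move goes to the low machine and $w\le g$. Such a move reduces the deficit by $w$ and does not change which machine is high.

### 4.2 The last two jobs

The game ends with $(2,1)$ followed by $(1,2)$. Start them at $(x,0)$, with $x$ as in (1).

On machine 1, the first job pays $x+3$ if $x<-1$, and $x+2$ if $x>-1$. On machine 2, it pays 1 if $x<2$, and 3 if $x>2$. So the unique outcome is
$$(x+3,0)\ \text{ if } x<-2,\qquad (x+1,1)\ \text{ if } -2<x<2,\qquad (x,3)\ \text{ if } x>2 .$$

Let $T$ be the load of the high machine before these two jobs. Substituting (1) gives three *types* of ending. The words "low" and "high" refer to the state before the two jobs.

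| type | condition | low machine ends | high machine ends |
|---|---|---|---|
| *short* | $g\ge1$ | below $T$ | at $T$ |
| *under* | $g=0,\ \sigma>\theta$ | below $T$ | at $T+1$ |
| *over* | $g=0,\ \sigma\le\theta$ | strictly between $T$ and $T+1$ | at $T$ or $T+1$ |

**Lemma 4.** *Consider any list of one-sided jobs followed by these two jobs. From a given state, all SPE end in the same type, and jobs that do not fit stay. For a job that fits:*

- *if moving leads to short or under, it moves;*
- *if moving leads to over and staying leads to short, it stays;*
- *otherwise the resulting type is over.*

*Proof.* Use backward induction. Let $T$ be the current high load.

A job whose move goes to the high machine pays more than $T+2$ by moving and less than $T+1$ by staying.

A job whose move goes to the low machine, but which does not fit, pays at most $T+1$ by staying. Suppose it moves. If it is a 2-job, machine 2 rises above $T+1.9$. If it is a 1-job, there are two cases. If the new $z$ is positive, machine 1 rises above $T+3.9$. If the new $z$ is 0, machine 1 rises above $T+0.9$, no further one-sided job fits, and machine 1 gains 1 more at the end. In every case staying is strictly better.

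A job that fits pays the low machine's final load if it moves, and the high machine's final load if it stays. The three rules now follow from the table. ∎

Call a play *greedy* if every job that fits moves. By the first rule, if the greedy play ends short or under, then it is the equilibrium play.

### 4.3 The tail

Put $q=9999$. We form one list of 1-jobs and one list of 2-jobs. Both use the weight $w_0=1$. For $j\ge1$ they use
$$w_j=100q^j\ \text{ for the 1-jobs},\qquad w_j=101q^j\ \text{ for the 2-jobs}.$$

Each list consists of blocks $j=2K+6,\dots,1,0$, in this order, and each job is labelled *plain* or *marked*.

- Block $j$ has $w_{j+1}/w_j-1$ plain jobs of weight $w_j$, followed by one marked job of weight $w_j$.
- If $j$ is odd, we also insert two *guards* immediately after each of these plain jobs except the last. Both guards have weight $w_{j+1}$. The first is plain and the second is marked.

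Concatenate the two lists, and let $N=O(K)$ be the number of jobs in them. The $r$-th of these jobs from the end gets signal $r$ if it is plain, and $\theta-r$ if it is marked. We will have $\theta\ge4N^2$. The *tail* consists of these $N$ jobs followed by $(2,1),(1,2)$.

By Lemma 4, only the list whose moves go to the initially low machine matters. In the next two proofs, $w_j$ refers to that list.

**Lemma 5.** *If the tail starts with deficit $g<q^{2K+7}$ and signal $N<\sigma\le\theta-N^2$, the type is over. Consequently each machine ends strictly above the other machine's initial load.*

*Proof.* Under these assumptions, the final signal exceeds $\theta$ exactly when some marked job moves.

We prove the following by induction, first on $j$ and then on $r$. Suppose no marked job has moved, play is in block $j$ with $r$ plain jobs of weight $w_j$ remaining, and the current deficit satisfies $g<(r+1)w_j$. Then the type is over. The lemma is the case of the start of the top block.

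Guards of block $j$ do not fit, since $g<w_{j+1}$. If $g<w_j$, nothing in the block fits and we pass to block $j-1$. When $j=0$ this means $g=0$, and the type is over.

Otherwise $r\ge1$ and the next plain job of weight $w_j$ fits. Moving leads to over, by induction. If $g<rw_j$, so does staying.

If $g\ge rw_j$ and the job stays, the greedy play moves the other $r-1$ plain jobs and the marked job. The remaining deficit is less than $w_j$, and the lower blocks clear it digit by digit. So staying leads to under.

In both cases Lemma 4 gives over. ∎

Define the scales
$$u_k=3000\,q^{2k+1},\qquad \rho=u_{k+1}/u_k=q^2 .$$

**Lemma 6.** *For $0\le k\le K$ there are offsets $x_k^+$ and $x_k^-$ of signal 0 with*
$$|x_k^+-1010u_k|<3,\qquad |x_k^-+1000u_k|<3,$$
*from which the tail ends short and the low machine gains less than $0.7u_k$.*

*Proof.* Let $j=2k+1$. In each direction, take the offset with signal 0 and deficit $g=w_{j+1}+w_j=10^4w_j$. These offsets satisfy the stated bounds. No job in a block above $j+1$ fits.

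Let $P$ be the last plain job of weight $w_j$ in block $j$. Block $i$ has total weight $w_{i+1}$ if $i$ is even, and less than $2w_{i+2}$ if $i$ is odd. So the jobs from $P$ onward have total weight at most
$$2w_j+3(w_j+w_{j-2}+\dots+w_1)<6w_j<g .$$
If nobody before $P$ moves, all these jobs move and the type is short. The low machine then gains less than $18w_j+4<0.7u_k$.

It remains to show that nobody before $P$ moves. By Lemma 4 and backward induction, it suffices to show that a first move by a fitting job $D$ before $P$ leads to over.

If $D$ has weight $w_{j+1}$, the deficit becomes $w_j$. If $D$ has weight $w_j$, the deficit becomes $w_{j+1}$, and two guards come next. In both cases the next jobs that fit are one or more plain jobs followed by a marked job, and each of them has weight exactly equal to the deficit.

The signal of $D$ is $r$ or $\theta-r$, where $r$ is its position from the end. Each later job has a position $r'<r$.

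- If the marked job clears the deficit, the signal is $r+\theta-r'$ or $2\theta-r-r'$. Both exceed $\theta$, so the type is under.
- If a plain job clears it, the signal is $r+r'$ or $\theta-r+r'$. Both are less than $\theta$, so the type is over.

By Lemma 4, the type is under if play reaches the marked job with the deficit uncleared. Hence it is over at each of the plain jobs before it. So the move of $D$ leads to over. ∎

### 4.4 Keeping a gap open

Let $G_0$ be the tail preceded by one job, the *seed*
$$(1008u_0,\ 1012u_0).$$
Both entries are multiples of 3, so the seed preserves the form (1) and the signal.

In front of $G_0$ we will put *control jobs*. These are one-sided jobs satisfying:

**(2)** Each has signal greater than $N$. Their total signal is at most $\theta-N^2$, and their total weight is less than $q^{2K+6}$.

For $1\le k\le K$ define two offsets of signal 0:
$$a_k=x_k^--1008u_0,\qquad b_k=x_k^++1012u_0 .$$

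**Lemma 7.** *Let $1\le k\le K$. Start any list of control jobs followed by $G_0$ at offset $a_k$ or $b_k$. In every SPE, the high machine gains nothing and the low machine gains less than $u_k$.*

*Proof.* Let $T$ be the high load. Suppose first that all control jobs stay. By taking the low machine, the seed reaches $x_k^\pm$ and pays less than $T$, so it does this. Lemma 6 gives the stated outcome, since $1012u_0+0.7u_k<u_k$.

Now go backward through the control jobs. A job that stays pays at most $T$. A job that moves to the high machine pays more than $T$.

Suppose a job moves to the low machine. Whatever happens next, (2) ensures that the tail starts with signal in $(N,\theta-N^2]$ and deficit less than $q^{2K+7}$. At that point the other machine has load at least $T$. By Lemma 5, the job pays more than $T$. So every control job stays. ∎

## 5. Amplification

We build $G_1,\dots,G_K$. The game $G_k$ is $G_{k-1}$ preceded by *stage $k$*, which consists of a bounded number of control jobs.

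In this section, "from offset $x$" means from the state $(0,-x)$. Final loads $\ell_1,\ell_2$ are thus measured from the initial load of machine 1.

Put $\tau=N+1$ and $M=2\rho$. Let $o$ be the offset (1) with $3z=2000u_0$ and signal $-2KM\tau$. Play in $G_K$ will start from $o$. Also put
$$e_0=x_0^+-1008u_0,\qquad a_0=x_0^-+1012u_0,\qquad \delta_0=900u_0+\varepsilon\tau .$$
Thus $e_0$ and $a_0$ have signal 0, and are within 3 of $2u_0$ and $12u_0$ respectively.

### 5.1 Definition of stage $k$

Write $u=u_{k-1}$, $U=u_k=\rho u$ and $\delta=\delta_{k-1}$. Inductively, $900u\le\delta\le901u$. We choose

- an offset $e_k\in[2U,\,2U+1000u]$ of signal $-kM\tau$, and
- the size $\delta_k\in[900U,\,900U+1000u]$ of a 1-job of signal $\tau$.

Put $h_k=b_k-e_k$. Then $(h_k,0)$ is a 1-job of signal $kM\tau$, and $|h_k-1008U|\le1013u$.

Let $R$ be the least integer such that $R$ copies of $(\delta,0)$ have greater total weight than $(h_k,0)$. Then
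$$h_k<R\delta<h_k+902u,\qquad R<M .$$
Define the set $S$ of *starts* and a set $X$ of offsets by
$$S=\{o,\ e_k,\ o+h_k,\ o+\delta_k\},\qquad X=\{s+i\delta:\ s\in S,\ 0\le i\le R\}.$$

We choose $e_k$ and $\delta_k$ so that **these $4(R+1)$ offsets are pairwise at least $20u$ apart**.

To see that this is possible, first drop all $\varepsilon$-terms. It suffices to keep the differences between starts at distance at least $21u$ from the multiples of $\delta$. Up to sign, the differences among the first three starts are
$$e_k-o,\qquad b_k-e_k,\qquad 2e_k-o-b_k .$$
Let $e_k$ range over an interval of length $\delta$. Each difference excludes at most three subintervals, of total length $42u<\delta/20$. So an interval of length greater than $u$ remains, and we pick a value in $1+3\mathbb Z$ near its middle. Then choose $\delta_k$ in the same way, using the other three differences. Restoring the $\varepsilon$-terms changes differences in $X$ by less than 1. Note that these choices of weights do not depend on $\theta$ or $\varepsilon$.

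**Stage $k$** consists of the following jobs, in order:

1. the *leader* $(h_k,0)$;
2. $R$ *steps*, each equal to $(\delta,0)$;
3. for each $x\in X$ in decreasing order, the two jobs
$$c_x=(0,\ x-a_{k-1}),\qquad f_x=(0,\ x-e_{k-1}).$$

If $k\ge2$, we omit the last three jobs, which are $f_{o+\delta}$, $c_o$ and $f_o$.

**Sizes.** We always have $a_{k-1},e_{k-1}\le13u$. Every job in item 3 has size at least $1700u$:

- For $k=1$, every $x\in X$ is at least $o>2000u$.
- For $k\ge2$, a retained $f_x$ has $x\ge2\delta$. A retained $c_x$ has $x\ge\delta$, and $a_{k-1}<-999u$.

**Signals.** Every start has signal at most $-kM\tau$. Since $R<M$, every $x\in X$ has signal at most $-(k-1)M\tau-\tau$. The offsets $a_{k-1}$ and $e_{k-1}$ have signals $0$ and $-(k-1)M\tau$. Hence $c_x$ and $f_x$ have signal at least $\tau>N$, as do the leader and the steps.

### 5.2 The invariant

**Proposition 8.** *For $0\le k\le K$, every SPE of $G_k$ satisfies the following.*

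**(A)** *From offset $e_k$: $\ \ell_1\in[1007u_k,1009u_k]$ and $\ell_2<0$.*

**(B)** *From offset $a_k$: $\ \ell_1<u_k$ and $\ell_2\in[999u_k,1001u_k]$.*

**(C)** *If $k\ge1$, from offset $o$: $\ \ell_1,\ell_2\in[1007u_k,1009u_k]$.*

**(D)** *If $k\ge1$, from offset $o+\delta_k$: $\ \ell_1\ge1007u_k$.*

The idea is as follows. At offset $x$, the job $f_x$ is willing to trigger (A). That threat makes $c_x$ move first and trigger (B). The gap in (B) makes every step move. The steps together threaten the leader, whose move gives (A) at the next scale. Parts (C) and (D) let the process start from the small offset $o$.

*Proof.* Let $k=0$. From $e_0$, the seed reaches $x_0^+$ by taking machine 1, and pays $1008u_0$ by Lemma 6. Machine 2 would cost more than $1009u_0$. From $a_0$, the seed reaches $x_0^-$ by taking machine 2, and pays within 3 of $1000u_0$. Machine 1 would cost at least $1008u_0$. In both cases the other machine gains less than $0.7u_0$. This gives (A) and (B).

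Now let $k\ge1$, and use the notation of Section 5.1. We work backward through the stage.

**Claim 1.** *Start at any position in item 3, from offset $e_{k-1}$ or $a_{k-1}$, or from $o$ if $k\ge2$. Then all remaining jobs of the stage stay.*

Each of these offsets is at most $13u$, so a job that moves pays at least $1700u-13u$. By backward induction and the proposition for $k-1$, a job that stays pays at most $1009u$.

**Claim 2.** *Start at the beginning of item 3, from $x\in X$. Then $\ell_2\ge999u$. If $x\ne o$, then also $\ell_1<u$ and $\ell_2\le1001u$.*

If $k\ge2$ and $x=o$, this follows from Claim 1 and (C) for $k-1$. In all other cases $c_x$ is present. Suppose its turn comes at offset $x$. We first show that staying costs it at least $1007u$.

- If $f_x$ is present, it plays next. By moving, $f_x$ reaches $e_{k-1}$ and pays less than 0, by Claim 1 and (A). By staying it pays at least 0. So it moves, and (A) gives $\ell_1\ge1007u$.
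- Otherwise $k\ge2$, $x=o+\delta_{k-1}$, and $c_x$ is the last job of the stage. Then (D) for $k-1$ gives $\ell_1\ge1007u$.

By moving, $c_x$ reaches $a_{k-1}$ and pays at most $1001u$, by Claim 1 and (B). So it moves, and the outcome is as in (B).

Now go backward through the earlier jobs of item 3. Each belongs to some $x'\ge x+20u$. It pays less than $u$ by staying, and at least $x'-13u-x\ge7u$ by moving. So all of them stay.

**Claim 3.** *Start with $r\ge1$ steps remaining, from $s+i\delta$, where $s\in S$, $i\ge0$ and $i+r\le R$. Then all $r$ steps move, and*
$$r\delta\le \ell_1<r\delta+u,\qquad r\delta+999u\le\ell_2\le r\delta+1001u .$$

Use induction on $r$, with Claim 2 in place of the induction hypothesis when $r=1$. If the first step moves, the new offset lies in $X\setminus\{o\}$, and the step pays less than $r\delta+u$. If it stays, it pays at least $(r-1)\delta+999u$. This is more than $r\delta+u$, because $\delta\le901u$. So the step moves, and the bounds follow.

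**The leader.** By Claim 3, if the leader stays at any start, both final loads lie in
$$(h_k,\ h_k+2000u]\subset[1007U,1009U].$$

(A) From $e_k$, moving takes the leader to $b_k$. By Lemma 7, it then pays exactly $h_k$, and $\ell_2<-e_k+U<0$. Staying costs more than $h_k$, so it moves.

(B) This is Lemma 7 at $a_k$.

(C) From $o$, moving takes the leader to the start $o+h_k$. By Claim 3, it then pays at least $h_k+R\delta>2h_k$. So it stays.

(D) From $o+\delta_k$, either choice gives $\ell_1\ge h_k\ge1007U$. ∎

## 6. Proof of Theorem 1

**Parameters.** The number $N$, all weights, and the signals of the control jobs are determined by $K$ alone.

Stage $k$ has at most $1+R+8(R+1)\le20\rho$ jobs, each of weight at most $1000u_k$. So the total control weight is at most
$$4\cdot10^4\rho\,u_K=1.2\cdot10^8\,q^{2K+3}<q^{2K+6}.$$
Let $\theta$ be $4N^2$ plus the total signal of the control jobs. Then (2) holds, and the signals of the tail are now determined.

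Only finitely many states can be reached from the offsets named above. Choose $\varepsilon$ so small that the last term of (1) has absolute value less than $1/10$ in all of them.

**The instance.** Put the job $(o,L)$ in front of $G_K$, where $L$ exceeds the sum of all other processing times, and start from empty machines. This job takes machine 1, so $G_K$ starts at offset $o$. By Proposition 8(C), in every SPE both machines have load at least $1007u_K$.

For comparison, let all one-sided jobs stay and put the four other jobs on machine 1. This shows
$$\mathrm{OPT}\le o+1008u_0+3<4000u_0 .$$
So in every SPE, every job pays more than $\frac14\rho^K\cdot\mathrm{OPT}$.

The instance has at most $CK$ jobs for an absolute constant $C$. Given a large $n$, take $K=\lfloor n/C\rfloor$ and pad at the front with jobs $(0,L)$. If $m>2$, give every job time $L$ on each extra machine. By backward induction, no job on the equilibrium path uses an entry $L$, so the bound is unchanged. It is at least $2^{cn}\cdot\mathrm{OPT}$ for an absolute $c>0$ and all large $n$.

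**Removing all ties.** There are finitely many pure strategy profiles. For each profile, the set of instances in which it is an SPE is closed. Hence every SPE of an instance sufficiently close to ours is also an SPE of ours. Costs and OPT are continuous, so the strict lower bound holds in a neighbourhood of our instance.

This neighbourhood contains an open set of instances with positive processing times. A job can be indifferent only if a nonempty sum of processing times on one machine equals such a sum on another machine. These equalities define finitely many proper hyperplanes. Removing them leaves a nonempty open set of instances, each with both properties in Theorem 1. ∎

## 7. What remains open

Theorem 2 and [1] place the base of the exponential between $2^{1/38}$ and $2$. We have not tried to optimize it, and we do not know whether it depends on $m$. Our results concern a given order of play. They do not settle the conjecture of [2] that, on two machines, some order always leads to an optimal schedule.
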